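\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rb}{\mathrm{b}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bn}{\mathbf{n}}

\title{First integrals of conservative peakons in the Popowicz system and the b-family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barnes and Hone solved the dynamics of two conservative peakons in the Popowicz system, and expected that three or more peakons have no first integrals besides the Hamiltonian $h$, one further integral $J$, and the Casimirs. We prove this for every $N\geq 3$. The result covers integrals that are algebraic in the amplitudes and the exponentials of the positions, meromorphic at infinite separation, polynomial in the amplitudes with arbitrary smooth coefficients, or real-analytic on the whole phase space of ordered peakons. More generally, in the vector b-family a third integral meromorphic at infinite separation exists only for pure Camassa-Holm or pure Degasperis-Procesi peakons. In these two cases we show that the classical integrals generate all the polynomial ones, which answers a question of Bolsinov, Konyaev and Matveev. Some restriction on the integrals is necessary: on the open region of positive amplitudes, the Popowicz peakons have $N$ independent real-analytic integrals in involution.
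\end{abstract}

\section{Introduction}

Peaked solitons, or peakons, were discovered by Camassa and Holm \cite{ch} in the case $\rb=2$ of the family of partial differential equations (PDEs)
\begin{equation}\label{bfam}
m_t+um_x+\rb\, u_xm=0,\qquad m=u-u_{xx}.
\end{equation}
The case $\rb=3$ is the Degasperis-Procesi equation \cite{dp,dhh}. Each member of this b-family has solutions $u=\sum_{j=1}^Np_j(t)e^{-|x-q_j(t)|}$ governed by ordinary differential equations (ODEs). For $\rb\neq1$ these ODEs are Hamiltonian \cite{hh}, and when $q_1<\cdots<q_N$ they have the two first integrals \cite{clp}
$$
\sum_{j=1}^Np_j,\qquad \prod_{j=1}^Np_j\prod_{k=1}^{N-1}\big(1-e^{q_k-q_{k+1}}\big)^{\rb-1}.
$$
For $\rb=2,3$ a Lax pair supplies $N$ integrals and leads to an explicit solution \cite{bss,ls}. For other values of $\rb$, three or more peakons have been regarded as non-integrable since the work of Degasperis, Holm and Hone \cite{dhh2}. This agrees with the symmetry classification of the PDEs \cite{mn}, but that classification does not bound the number of integrals of the ODEs.

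The situation is similar for the system of Popowicz \cite{pop},
\begin{equation}\label{pop}
\begin{aligned}
m_t+(2u+v)m_x+3(2u_x+v_x)m&=0,& m&=u-u_{xx},\\
n_t+(2u+v)n_x+2(2u_x+v_x)n&=0,& n&=v-v_{xx}.
\end{aligned}
\end{equation}
Hone and Irle \cite{hi} showed that it fails the Painlev\'e test after a reciprocal transformation. They also found its peakons, which have positions $q_j$ and amplitudes $a_j$ in $u$ and $b_j$ in $v$. The known integrals are
\begin{equation}\label{known}
h=2\sum_{j=1}^N(a_j+b_j),\qquad
J=\prod_{j=1}^Nb_j\prod_{k=1}^{N-1}\big(1-e^{q_k-q_{k+1}}\big),\qquad
C_j=\frac{a_j}{b_j^2},
\end{equation}
where $h$ is the Hamiltonian and the $C_j$ are Casimirs. The integral $J$ appears in \cite{hi} for $N=2$, where it gives Liouville integrability. Barnes and Hone \cite{bh} obtained it for all $N$, solved the case $N=2$ explicitly, and proposed a vector b-family containing both (\ref{bfam}) and (\ref{pop}). They expected the list (\ref{known}) to be complete for $N>2$. We know of no earlier proof of such a statement for any $N\geq3$, either for (\ref{pop}) or for a member of (\ref{bfam}).

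The aim of this article is to settle the question for all $N\geq 3$ and throughout the vector b-family. Theorem \ref{main} says that a third integral meromorphic at infinite separation exists only in the Camassa-Holm and Degasperis-Procesi cases. From it we find all the rational integrals of the Popowicz peakons (Corollary \ref{rat}). For both (\ref{bfam}) and (\ref{pop}) we then find all the integrals that are polynomial in the amplitudes (Theorem \ref{poly}), and exclude further integrals that are real-analytic on the whole phase space (Corollary \ref{ana}). For $\rb=2$, Theorem \ref{poly} describes the Killing tensors of the peakon metric, which is Problem 36 in \cite{bkm}. Finally, Theorem \ref{pos} shows that the expectation of \cite{bh} fails if the integrals are only required to be analytic where the amplitudes are positive.

The underlying method is that of Poincar\'e \cite{poin}. The use of an infinite sequence of resonances, of first order in one exponential and of arbitrary order in another, goes back to Kozlov and Treshchev \cite{kt1,kt2}, who applied it to natural Hamiltonian systems, including generalized Toda chains. The main new step here is Lemma \ref{key}, which decides when this sequence terminates for peakons.

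\section{Conservative peakons and their first integrals}

Take distinct real parameters $\rb_1,\ldots,\rb_d$, none equal to $1$, and set $\beta_\alpha=\rb_\alpha-1$. Written out in components, the vector b-family of \cite{bh} is
$$
\partial_tm_\alpha+\partial_x(Um_\alpha)+\beta_\alpha U_xm_\alpha=0,\qquad
m_\alpha=(1-\partial_x^2)u_\alpha,\qquad U=\sum_{\alpha=1}^d\beta_\alpha u_\alpha .
$$
For $d=1$ this is (\ref{bfam}) with $u$ rescaled, and for $(\rb_1,\rb_2)=(3,2)$ it is (\ref{pop}). Conservative peakons are solutions $u_\alpha=\sum_ja_{\alpha j}e^{-|x-q_j|}$, where at each peak $U_x$ means the average of its one-sided limits. We always take $q_1<\cdots<q_N$, and write
$$
E_{jk}=E_{kj}=e^{q_j-q_k}\quad(j\leq k),\qquad p_j=\sum_\alpha\beta_\alpha a_{\alpha j},
$$
$$
L_j=\sum_{k<j}p_kE_{jk},\qquad R_j=\sum_{k>j}p_kE_{jk}.
$$
The equations of motion are then
\begin{equation}\label{odes}
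\dot a_{\alpha j}=\beta_\alpha a_{\alpha j}(L_j-R_j),\qquad \dot q_j=p_j+L_j+R_j .
\end{equation}
Each orbit lies on an invariant manifold $a_{\alpha j}=\gamma_{\alpha j}e^{\beta_\alpha s_j}$ with constant $\gamma_{\alpha j}$, which we call a leaf. We assume that for each $j$ some $\gamma_{\alpha j}$ is non-zero, so that all $N$ peakons are present. No condition is imposed on the signs. On a leaf,
\begin{equation}\label{sys}
\dot s_j=L_j-R_j,\qquad \dot q_j=p_j+L_j+R_j,\qquad p_j=\phi_j(s_j),
\end{equation}
where $\phi_j(s)=\sum_\alpha\beta_\alpha\gamma_{\alpha j}e^{\beta_\alpha s}$. For instance, on the Popowicz leaf $a_j=C_jb_j^2$ one can take $b_j=e^{s_j}$ and $p_j=b_j+2C_jb_j^2$.

We study (\ref{sys}) in complex variables, assuming only that \emph{each $\phi_j$ is an entire function which is not affine}. Let $\Phi_j'=\phi_j$. The system has Hamiltonian $2\sum_j\Phi_j(s_j)$ for the Poisson bracket of \cite{hi,bh}, which in these variables reads
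\begin{equation}\label{pb}
\{s_j,s_k\}=\tfrac12\sgn(j-k)E_{jk},\quad \{q_j,s_k\}=\tfrac12E_{jk},\quad
\{q_j,q_k\}=\tfrac12\sgn(j-k)(1-E_{jk}).
\end{equation}

Put $y_j=e^{q_j-q_{j+1}}$ for $j<N$ and $y_N=e^{q_N}$, so that the peaks are infinitely far apart at $y=0$. Since $R_j=y_j(p_{j+1}+R_{j+1})$ and $L_{j+1}=y_j(p_j+L_j)$, we have
\begin{equation}\label{ydot}
\dot y_j=y_j(1-y_j)(p_j+L_j-p_{j+1}-R_{j+1})\quad(j<N),\qquad \dot y_N=y_N(p_N+L_N).
\end{equation}
Thus the flow is given by a holomorphic vector field $D$ in the variables $(s,y)\in\C^{2N}$, vanishing at $y=0$. It has the first integrals
$$
H=\sum_{j=1}^N\Phi_j(s_j),\qquad K=\sum_{j=1}^Ns_j+\sum_{j=1}^{N-1}\log(1-y_j).
$$
Indeed, $\sum_jp_j(L_j-R_j)=0$ by antisymmetry, while $D\log(1-y_j)=R_j-L_{j+1}$ and $L_1=R_N=0$. For the Popowicz system, $h=2H$ and $J=e^K$.

Call an adjacent pair $(j,j+1)$ \emph{special} if $\phi_j'=\beta\phi_j$ and $\phi_{j+1}'=\beta\phi_{j+1}$ with the same $\beta\in\{1,2\}$. If all adjacent pairs are special, then (\ref{sys}) describes Camassa-Holm peakons ($\beta=1$) or Degasperis-Procesi peakons ($\beta=2$). In these two cases the quantities
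\begin{equation}\label{Ik}
I_k=\sum_{i_1<\cdots<i_k}p_{i_1}\cdots p_{i_k}\prod_{r=1}^{k-1}(1-E_{i_ri_{r+1}})^\beta,\qquad k=1,\ldots,N,
\end{equation}
are known to be first integrals (\cite{ch,ls}; see the introduction of \cite{cq} for both cases in this form).

\begin{theorem}\label{main}
Let $N\geq3$, and suppose that some adjacent pair is not special. Let $s^*\in\C^N$ be any point with $\phi_1(s_1^*)=\cdots=\phi_N(s_N^*)$. Then every first integral $F$ that is meromorphic in a connected neighbourhood of $(s,y)=(s^*,0)$ satisfies
$$
\rd F\wedge\rd H\wedge\rd K=0 .
$$
\end{theorem}

Such points $s^*$ exist by Picard's theorem. A leaf of the vector b-family satisfies the hypothesis unless it involves a single component $u_\alpha$, with $\rb_\alpha=2$ or $3$. So on every other leaf there are only two independent meromorphic integrals, commuting or not, and Liouville integrability in this class fails for $N\geq3$.

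The proof occupies the rest of this section and the next two. By the open mapping theorem we may move $s^*$ slightly, so that the common value $c^*=\phi_j(s_j^*)$ and all the derivatives $\phi_j'(s_j^*)$ are non-zero. Then the $p_j$ are local coordinates, and we work on a polydisc
$$
\Omega=\{p_1,\ldots,p_N\in\DD\},
$$
where $\DD$ is a small disc centred at $c^*$ and not containing $0$. Define holomorphic functions $\mu_j$ on $\DD$ by $\mu_j(p_j)=\phi_j'(s_j)$. They are non-constant and have no zeros. Let $\cM$ be the field of meromorphic functions on $\Omega$.

\begin{lemma}\label{formal}
(i) For each $f\in\cM$ there is a unique formal series $\hat f\in\cM[[y_1,\ldots,y_N]]$ with constant term $f$ and $D\hat f=0$.

(ii) Let $F=P/Q$ be a first integral, with $P,Q$ holomorphic on the product of $\Omega$ and a polydisc around $y=0$. Then $P=Q\hat f$ for some $f\in\cM$. There is a holomorphic function $g\not\equiv0$ on $\Omega$ such that $gf$ is holomorphic and every coefficient of $\hat f$ is holomorphic where $g\neq0$.
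\end{lemma}

\begin{proof}
Write $D=D_0+D_1$, where $D_0=\sum_j\omega_jy_j\partial_{y_j}$ with $\omega_j=p_j-p_{j+1}$ and $p_{N+1}=0$. The operator $D_1$ raises the total degree in $y$, and $D_0$ multiplies $y^{\bn}$ by $\bn\cdot\omega$. This is a non-zero element of $\cM$ for each non-zero $\bn\in\Z^N$, so (i) follows by recursion on the degree.

Order the monomials by degree and then lexicographically, and let $gy^{\bn}$ be the lowest term of $Q$. Suppose that a non-zero series $S\in\cM[[y]]$, with lowest monomial $y^{\bn'}$, satisfies $Q\,DS=S\,DQ$. The coefficient of $y^{\bn+\bn'}$ gives $(\bn'-\bn)\cdot\omega=0$, so $\bn'=\bn$. Now set $f=P_{\bn}/g$, where $P_{\bn}$ is the coefficient of $y^{\bn}$ in $P$. The series $S=P-Q\hat f$ satisfies the same equation and has no term in $y^{\bn}$, so it is zero. Finally, $P=Q\hat f$ determines the coefficients of $\hat f$ one after another in the chosen order, and the only divisions needed are by $g$.
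\end{proof}

We call $f$ the \emph{constant term} of $F$. Part (i) also holds on any connected open subset of $\Omega$, and for the systems obtained by setting some of the $y_j$ to zero, these hyperplanes being invariant. As a first application, $\{I_j,I_k\}$ is an integral vanishing at $y=0$, so it is zero. The two cases excluded from Theorem \ref{main} are therefore Liouville integrable for (\ref{pb}).

\section{Two peakons with nearly equal velocities}

Fix an adjacent pair $(j,j+1)$ and set $y_i=0$ for all $i\neq j$. After relabelling the pair as $(1,2)$ and writing $y$ for $y_j$, the equations become
\begin{equation}\label{two}
\dot s_1=-p_2y,\qquad \dot s_2=p_1y,\qquad \dot y=y(1-y)(p_1-p_2),
\end{equation}
with the other $s_i$ constant. They have the integrals
$$
H_{12}=\Phi_1(s_1)+\Phi_2(s_2),\qquad K_{12}=s_1+s_2+\log(1-y).
$$

\begin{lemma}\label{sym}
If the pair $(j,j+1)$ is special, then the constant term $f$ in Lemma \ref{formal}(ii) is symmetric in $p_j$ and $p_{j+1}$.
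\end{lemma}

\begin{proof}
Expand $Q$ in the variables $y_i$ with $i\neq j$. Let $\tilde Q$ be the coefficient of its lowest monomial, and $\tilde P$ the coefficient of the same monomial in $P$. Then $\tilde P=\tilde Q\tilde f$, where $\tilde f$ is $\hat f$ with these variables set to zero. So $\tilde P/\tilde Q$ is a meromorphic integral of (\ref{two}).

For a special pair, $e_1=p_1+p_2$ and $e_2=p_1p_2(1-y)^\beta$ are integrals of (\ref{two}). As $c^*\neq0$, the functions $p_1,e_1,e_2$ and the other $s_i$ are coordinates near $(s^*,0)$. In these coordinates the vector field is $\dot p_1\partial_{p_1}$ with $\dot p_1\not\equiv0$. Hence $G_2\tilde f=G_1$, where $G_1$ and $G_2\not\equiv0$ are holomorphic functions of $e_1,e_2$ and the other $s_i$. The map $(p_1,p_2)\mapsto(p_1+p_2,p_1p_2)$ is open, so $G_2$ does not vanish identically on $y=0$. Setting $y=0$ expresses $f$ as a quotient of symmetric functions.
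\end{proof}

For an arbitrary pair, consider the solution of (\ref{two}) that emerges from a point $(\sigma_1,\sigma_2,0)$. Put $c_i=\phi_i(\sigma_i)\in\DD$, and assume that $\omega=c_1-c_2\neq0$. With $\rd/\rd t=\omega z\,\rd/\rd z$, there is a unique solution in power series
\begin{equation}\label{series}
s_i=\sigma_i+O(z),\qquad y=z+O(z^2).
\end{equation}
Along it, the velocity of the second peak is $W=p_2+p_1y$. Define
\begin{equation}\label{Psi}
\Psi(z)=\sum_{k\geq0}\Psi_k(c_1,c_2)z^k\qquad\text{by}\qquad \omega z\Psi'=(W-c_2)\Psi,\quad\Psi_0=1 .
\end{equation}
In other words, $e^{q_2}$ is proportional to $e^{c_2t}\Psi(e^{\omega t})$. Each $\Psi_k$ is holomorphic on $\DD^2$ away from the diagonal.

\begin{lemma}\label{key}
If the pair is not special, then $\Psi_k\not\equiv0$ for infinitely many $k$.
\end{lemma}

\begin{proof}
Suppose that $\Psi_k\equiv0$ for all large $k$. We show in three steps that the pair is special.

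\medskip\noindent
\emph{Step 1: $\mu_1/\mu_2$ is constant.}
Substitute $s_i=\sigma_i+\omega\xi_i$, $y=\omega^2\eta$ and $z=\omega^2\zeta$. Let $\theta=\zeta\,\rd/\rd\zeta$ and
$$
\delta_i=\frac{p_i-c_i}{\omega}=\mu_i(c_i)\xi_i+O(\omega\xi_i^2).
$$
The equations become
$$
\theta\xi_1=-p_2\eta,\quad \theta\xi_2=p_1\eta,\quad
\theta\eta=\eta(1-\omega^2\eta)(1+\delta_1-\delta_2),\quad
\theta\Psi=(\delta_2+\omega p_1\eta)\Psi ,
$$
with $\xi_i=O(\zeta)$ and $\eta=\zeta+O(\zeta^2)$. The recursion for the coefficients now divides only by positive integers, so $\omega^{2k}\Psi_k$ is holomorphic on all of $\DD^2$. At $c_1=c_2=c$, with $\kappa=c(\mu_1+\mu_2)/2$, the solution is
$$
\xi_2=-\xi_1=\frac{c\zeta}{1+\kappa\zeta},\qquad \eta=\frac{\zeta}{(1+\kappa\zeta)^2},\qquad
(1+\kappa\zeta)\frac{\rd\Psi}{\rd\zeta}=c\mu_2\Psi .
$$
Therefore
$$
\omega^{2k}\Psi_k\Big|_{c_1=c_2=c}=\frac{c^k}{k!}\prod_{i=0}^{k-1}\Big(\mu_2(c)-\frac i2\big(\mu_1(c)+\mu_2(c)\big)\Big).
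$$
One of these factors must vanish identically, say the one with $i=\nu$, and $\nu\geq1$ because $\mu_2\neq0$. So on $\DD$,
$$
\mu_1=\lambda\mu_2,\qquad \lambda=\frac2\nu-1\notin\{0,-1\}.
$$

\medskip\noindent
\emph{Step 2: $\lambda=1$ and $\Psi_2\equiv0$.}
We follow a solution from $y=0$ until it returns to $y=0$. Put $\rho=1/\mu_2$, so that $\rd s_1=\lambda^{-1}\rho(p_1)\,\rd p_1$ and $\rd s_2=\rho(p_2)\,\rd p_2$. Fix $w\in\DD$, and consider two points $o,o'$ on $y=0$ at which $(p_1,p_2)$ takes the values
$$
(c_1,c_2)=(v+r\epsilon,\,w-\epsilon),\qquad (c_1',c_2')=(v-r\epsilon,\,w+\epsilon).
$$
They have the same values of $K_{12}$ and $H_{12}$ if and only if
\begin{equation}\label{match}
\int_{v-r\epsilon}^{v+r\epsilon}c^i\rho(c)\,\rd c=\lambda\int_{w-\epsilon}^{w+\epsilon}c^i\rho(c)\,\rd c,\qquad i=0,1 .
\end{equation}
After division by $2\epsilon$ these equations are holomorphic and even in $\epsilon$. At $\epsilon=0$ they have the solution $(v,r)=(w,\lambda)$, with Jacobian $\pm\lambda\rho(w)^2\neq0$. So for small $\epsilon$ they determine $v=w+O(\epsilon^2)$ and $r=\lambda+O(\epsilon^2)$. The ratio of the two equations is
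$$
v+\frac{r^2\epsilon^2}{3}\frac{\rho'(v)}{\rho(v)}=w+\frac{\epsilon^2}{3}\frac{\rho'(w)}{\rho(w)}+O(\epsilon^4).
$$
It follows that
\begin{equation}\label{om}
\omega=(1+\lambda)\epsilon+\frac{1-\lambda^2}{3}\frac{\rho'(w)}{\rho(w)}\,\epsilon^2+O(\epsilon^3),
\qquad c_1'-c_2'=-(1+\lambda)\epsilon+O(\epsilon^2).
\end{equation}

Now take $\epsilon\neq0$ small. Near $p_1=p_2=w$, the level set of $H_{12}$ through $o$ is a graph $\Gamma$ over a disc in the $s_2$ plane, because $p_1\neq0$. This disc can be chosen independently of $\epsilon$, so $\Gamma$ also contains $o'$. On $\Gamma$ define $y=1-e^{\sigma_1+\sigma_2-s_1-s_2}$. This function vanishes at $o$ and $o'$, and
$$
\frac{\rd s_1}{\rd s_2}=-\frac{p_2}{p_1},\qquad \frac{\rd y}{\rd s_2}=\frac{(1-y)(p_1-p_2)}{p_1}.
$$
Hence the form $\omega\,\rd s_2/(p_1y)$ has simple poles at $o$ and $o'$, with residues $1$ and $\omega/(c_1'-c_2')=-1+O(\epsilon)$ respectively. Near $o$ it equals $\rd z/z$ for a local coordinate $z$, which we normalize by $y=z+O(z^2)$. In this coordinate $s_1,s_2,y$ are the series (\ref{series}).

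Continue $z$ along a path in $\Gamma$ that avoids the other zeros of $y$ and reaches $o'$ along a straight segment. The residue at $o'$ has negative real part, so $|z|\to\infty$. Since $\Psi$ is a polynomial, (\ref{Psi}) persists along the path. Since $W\to c_2'$, in the limit it gives
$$
2\epsilon=c_2'-c_2=\omega\deg\Psi .
$$
By (\ref{om}) the integer $2\epsilon/\omega$ tends to $2/(1+\lambda)=\nu$ as $\epsilon\to0$. Thus $\deg\Psi=\nu$ and $\omega=(1+\lambda)\epsilon$ for all small $\epsilon\neq0$, and so $(1-\lambda^2)\rho'(w)=0$. As $w$ is arbitrary, $\rho$ is non-constant and $\lambda\neq-1$, we obtain $\lambda=\nu=1$. The solution of (\ref{match}) is then $(v,r)=(w,1)$. Hence $\Psi_2(w+\epsilon,w-\epsilon)=0$ for each $w$ and all small $\epsilon\neq0$, which gives $\Psi_2\equiv0$.

\medskip\noindent
\emph{Step 3: the equation $\Psi_2\equiv0$.}
In the following formulae $\mu_i$ and $\mu_i'$ are evaluated at $c_i$. From (\ref{two}),
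$$
s_1=\sigma_1-\frac{c_2}{\omega}z+O(z^2),\qquad
y=z-\Big(1+\frac{\mu_1c_2+\mu_2c_1}{\omega^2}\Big)z^2+O(z^3),
$$
$$
s_2=\sigma_2+\frac{c_1}{\omega}z+\tau z^2+O(z^3),\qquad
2\omega^3\tau=-c_1\omega^2-\mu_1c_2(c_1+\omega)-\mu_2c_1^2 .
$$
Since $W=\phi_2(s_2)+\dot s_2$, the coefficients of $z$ and $z^2$ in $W$ are
$$
W_1=\frac{c_1(\mu_2+\omega)}{\omega},\qquad W_2=(\mu_2+2\omega)\tau+\frac{\mu_2\mu_2'c_1^2}{2\omega^2}.
$$
By (\ref{Psi}) we have $2\omega\Psi_2=W_2+W_1^2/\omega$, that is,
\begin{equation}\label{Psi2}
4\omega^4\Psi_2=c_1B-\mu_1c_2(2c_1-c_2)(\mu_2+2\omega),
\end{equation}
where
$$
B=c_1\mu_2\big(\mu_2+(2+\mu_2')\omega\big)+(2c_2-\mu_2)\omega^2 .
$$

By Step 2, $\mu_1$ and $\mu_2$ are the same function $\mu$, and (\ref{Psi2}) vanishes. Fixing $c_2$ shows that $\mu$ is rational. So the vanishing of (\ref{Psi2}) is an identity of rational functions, in which we may replace $c_1$ by any non-constant rational function of $c=c_2$. The choice $c_1=c/2$ gives $B=0$, or
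\begin{equation}\label{mu}
c\mu\mu'=2\mu^2-3c\mu+2c^2 .
\end{equation}
If $c-\mu(c)/2$ is constant, then $\mu'=2$. Otherwise the choice $c_1=c-\mu(c)/2$ gives $0=B=\frac14(2c-\mu)\mu^2(1-\mu')$, so $\mu'=1$. In either case $\mu=\beta c+\mu(0)$ with $\beta\in\{1,2\}$, and (\ref{mu}) at $c=0$ gives $\mu(0)=0$. Thus the pair is special.
\end{proof}

\begin{remark}
For the scalar family (\ref{bfam}) we have $\mu_i(c)=(\rb-1)c$, and (\ref{Psi2}) reduces to
$$
\Psi_2=\frac{(\rb-2)(\rb-3)\,c_1c_2}{4(c_1-c_2)^2}.
$$
\end{remark}

\section{Resonances of three peakons}

Let $F$, $f$ and $g$ be as in Lemma \ref{formal}(ii). Write $f_i=\partial f/\partial s_i$, and consider the $N$ distinct points
$$
A_i=(p_i,f_i)
$$
in the affine plane over $\cM$. We shall show that they lie on one line.

\begin{lemma}\label{line}
If the pair $(j,j+1)$ is not special, then $A_{j+2}$ and $A_{j-1}$, whenever they exist, lie on the line through $A_j$ and $A_{j+1}$.
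\end{lemma}

\begin{proof}
Set $y_i=0$ for $i\neq j,j+1$, and relabel $j,j+1,j+2$ as $1,2,3$. The other $s_i$ are parameters, which we suppress. With $W=p_2+p_1y_1$, the equations are
\begin{equation}\label{three}
\begin{gathered}
\dot s_1=-y_1(p_2+p_3y_2),\qquad \dot s_2=p_1y_1-p_3y_2,\qquad \dot s_3=Wy_2,\\
\dot y_1=y_1(1-y_1)(p_1-p_2-p_3y_2),\qquad \dot y_2=y_2(1-y_2)(W-p_3).
\end{gathered}
\end{equation}
Their form is unchanged when both the time and the order of the three peakons are reversed, so it is enough to treat $A_{j+2}$.

Expand the restriction of $\hat f$ as $F^{(0)}+y_2F^{(1)}+O(y_2^2)$, and let $D_{12}$ be the vector field (\ref{two}). Then $D_{12}F^{(0)}=0$ and
\begin{equation}\label{first}
(D_{12}+W-p_3)F^{(1)}=p_3\,XF^{(0)}-W\partial_{s_3}F^{(0)},
\end{equation}
where $X=y_1\partial_{s_1}+\partial_{s_2}+y_1(1-y_1)\partial_{y_1}$. Note that $XH_{12}=W$ and $XK_{12}=1$.

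Fix $\sigma\in\Omega$ with coordinates $p_i=c_i$, such that $g(\sigma)\neq0$ and $\omega=c_1-c_2\neq0$. Near $\sigma$ we can write $f=G(\Phi_1+\Phi_2,s_1+s_2,s_3)$ with $G$ holomorphic. By uniqueness in Lemma \ref{formal}(i), $F^{(0)}=G(H_{12},K_{12},s_3)$. The three partial derivatives $G_H,G_K,G_3$ are also integrals of $D_{12}$, and the right-hand side of (\ref{first}) equals $p_3(WG_H+G_K)-WG_3$. So $S=F^{(1)}-p_3G_H+G_3$ satisfies
$$
(D_{12}+W-p_3)S=p_3\Delta,\qquad \Delta=p_3G_H+G_K-G_3 .
$$
At $y_1=0$ we have $f_i=p_iG_H+G_K$ for $i=1,2$ and $f_3=G_3$. Hence $(p_1-p_2)\Delta$ there equals
$$
\Theta=(p_3-p_2)f_1+(p_1-p_3)f_2+(p_2-p_1)f_3 ,
$$
which vanishes identically if and only if $A_1,A_2,A_3$ are collinear.

The coefficients of $S$, as a series in $y_1$, are holomorphic at $\sigma$, so we may substitute (\ref{series}). Then $\Delta$ becomes the constant $\Theta(\sigma)/\omega$, and $\Psi$ is an integrating factor:
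$$
\Big(\omega z\frac{\rd}{\rd z}+c_2-c_3\Big)(\Psi S)=\frac{c_3\Theta(\sigma)}{\omega}\,\Psi .
$$
The coefficient of $z^k$ on the left vanishes when $\sigma$ lies on the hyperplane
$$
\Pi_k=\{\,p_3-p_2=k(p_1-p_2)\,\}.
$$
As $c_3\neq0$, for such $\sigma$ we get $\Theta(\sigma)\Psi_k(c_1,c_2)=0$.

The function $g^3\Theta$ is holomorphic on $\Omega$ and is zero wherever $g$ is. If $\Psi_k\not\equiv0$, then the points with $c_1\neq c_2$ and $\Psi_k\neq0$ are dense in $\Pi_k\cap\Omega$, so $g^3\Theta$ vanishes on $\Pi_k\cap\Omega$. By Lemma \ref{key} this holds for infinitely many $k$. These distinct hyperplanes all pass through the centre of $\Omega$. If $g^3\Theta$ were non-zero, the lowest homogeneous part of its Taylor series there would have infinitely many distinct linear factors. Hence $\Theta\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Shrink $\Omega$ so that $F=P/Q$ as in Lemma \ref{formal}. Choose a pair $(j,j+1)$ that is not special, and let $\Lambda$ be the line through $A_j$ and $A_{j+1}$. By Lemma \ref{line} it contains $A_{j+2}$, if that point exists.

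Suppose that $A_j,\ldots,A_l\in\Lambda$ with $j+2\leq l<N$. If $(l,l+1)$ is not special, then $A_{l-1},A_l,A_{l+1}$ are collinear by Lemma \ref{line}, so $A_{l+1}\in\Lambda$. If it is special, consider the automorphism of $\cM$ that exchanges $p_l$ and $p_{l+1}$. It fixes $f$, by Lemma \ref{sym}. Since $\partial_{s_i}=\mu_i(p_i)\partial_{p_i}$ and $\mu_l=\mu_{l+1}$, it fixes $A_j$ and $A_{j+1}$ and sends $A_l$ to $A_{l+1}$. So again $A_{l+1}\in\Lambda$. The same induction works to the left of $j$, and therefore all the $A_i$ lie on $\Lambda$.

This means that $\rd f$ is a linear combination of $\rd H=\sum_ip_i\,\rd s_i$ and $\sum_i\rd s_i$. Near a generic point of $\Omega$ we can thus write $f=G(H,\sum_is_i)$ with $G$ holomorphic, and uniqueness gives $\hat f=G(H,K)$. So $F=G(H,K)$ on an open set, and the identity theorem completes the proof.
\end{proof}

We shall use the standard fact that a rational function which is constant on the generic fibres of a dominant rational map is a rational function of the components of that map.

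\begin{corollary}\label{rat}
For $N\geq3$ Popowicz peakons, the first integrals that are rational in $a_j,b_j,e^{q_j}$ form the field $\C(h,J,C_1,\ldots,C_N)$. On each single leaf $a_j=C_jb_j^2$ with the $C_j$ not all zero, they form the field $\C(h,J)$. In both cases every algebraic first integral is algebraic over this field.
\end{corollary}

\begin{proof}
Use the coordinates $(C,b,y)$. If some $C_j\neq0$, then a pair containing $j$ is not special. So by Theorem \ref{main} a rational integral is locally constant on the generic common level sets of $h$, $J$ and the $C_j$.

These level sets are irreducible. Indeed, the hypersurface $\sum_j(b_j+C_jb_j^2)=\mathrm{const}$ is a graph if some $C_j=0$, and otherwise it is a non-degenerate quadric for a generic constant. The equation $J=\mathrm{const}$ then determines $y_1$ rationally. Hence the integral is constant on the generic level sets, which gives the first two statements. For an algebraic integral, applying $D$ to its monic minimal polynomial shows that the coefficients are rational integrals.
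\end{proof}

\section{First integrals polynomial in the amplitudes}

For integrals that are polynomial in the amplitudes, no assumption at infinite separation is needed. To treat (\ref{bfam}) and (\ref{pop}) together, consider
\begin{equation}\label{model}
\dot b_j=\beta b_j(L_j-R_j),\qquad \dot q_j=p_j+L_j+R_j,\qquad p_j=b_j+2C_jb_j^2,
\end{equation}
with real constants $\beta\neq0$ and $C=(C_1,\ldots,C_N)$. For $\beta=1$ this is a Popowicz leaf, and for $C=0$ it is the b-family with $\rb=\beta+1$. It has the form (\ref{sys}) with $b_j=e^{\beta s_j}$, and it has the integrals
$$
h=2\beta H=2\sum_j(b_j+C_jb_j^2),\qquad J=e^{\beta K}=J_0\prod_{k<N}(1-y_k)^\beta,\qquad J_0=\prod_jb_j .
$$

\begin{theorem}\label{poly}
Let $F$ be a first integral of (\ref{model}) that is polynomial in $b_1,\ldots,b_N$, with coefficients that are smooth functions on a connected open subset of $\{q_1<\cdots<q_N\}$.

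(i) If $C=0$ and $\beta\in\{1,2\}$, then $F$ is a polynomial with constant coefficients in the integrals $I_1,\ldots,I_N$ of (\ref{Ik}).

(ii) In all other cases with $N\geq3$, $F$ is a polynomial with constant coefficients in $h$ and $J$.
\end{theorem}

Let $\mathcal R\subset\C[b_1,\ldots,b_N]$ be the ring of symmetric polynomials in case (i), and the ring $\C[h,J_0]$ in case (ii). In each case $\mathcal R$ is generated by the constant terms of the integrals named in the theorem.

\begin{lemma}\label{ring}
If a first integral is polynomial in $b$, with coefficients holomorphic near $y=0$, then its constant term $f$ lies in $\mathcal R$. Moreover, $p_1,\ldots,p_N$ are linearly independent over $\mathcal R$.
\end{lemma}

\begin{proof}
In case (i), $f$ is symmetric by Lemma \ref{sym}. Suppose that $\sum_jg_jp_j=0$ with symmetric $g_j$. Subtracting the same relation with $p_i,p_j$ exchanged gives $(g_i-g_j)(p_i-p_j)=0$. So the $g_j$ are all equal, and hence zero.

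In case (ii), let $h_i$ be the restriction of $h$ to $b_i=0$. It involves at least two variables, so $h_i-\chi$ is irreducible for a generic constant $\chi$, as in the proof of Corollary \ref{rat}. Theorem \ref{main} gives $\rd f\wedge\rd h\wedge\rd J_0=0$. At a generic point of $b_i=0$, the form $\rd J_0$ is a non-zero multiple of $\rd b_i$. Hence $f|_{b_i=0}=r_i(h_i)$ for a rational function $r_i$, which is a polynomial because $h_i$ takes every complex value.

Since $h$ is non-constant on $b_i=b_j=0$, all the $r_i$ are equal to one polynomial $r$. Choosing $i$ with $\deg h_i=\deg h$ shows that $\deg r(h)\leq\deg f$. Thus $f=r(h)+J_0\tilde f$, where $\tilde f$ is a polynomial of lower degree with $\rd\tilde f\wedge\rd h\wedge\rd J_0=0$. By induction, $f\in\mathcal R$.

Finally, suppose that $\sum_jg_j(h,J_0)p_j=0$ with polynomials $g_j$ that are not all zero. After dividing by a power of $J_0$, we may assume that $g_k(\,\cdot\,,0)\neq0$ for some $k$. Take $i\neq k$ and a generic $\chi\neq0$. Then $\sum_{j\neq i}g_j(\chi,0)p_j$ is a non-zero polynomial of degree at most $\deg h_i$, and it vanishes where $h_i=\chi$. So it is a non-zero constant multiple of $h_i-\chi$. This is impossible, because it vanishes at $b=0$.
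\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
\emph{Step 1: analytic continuation.}
We use prolongation, as in the theory of Killing tensors. Fix a bound on the degree of $F$ in $b$, and let $\psi(q)$ be the vector of its coefficients. With $Z_k=\sum_jE_{jk}\partial_{q_j}$, the equation $DF=0$ is a linear system
\begin{equation}\label{kill}
\sum_k\mathsf A_kZ_k\psi=\mathsf B(y)\psi .
\end{equation}
Here $\mathsf A_k$ is the constant matrix of multiplication by $p_k$, and $\mathsf B$ is polynomial in $y_1,\ldots,y_{N-1}$.

The matrix $\mathsf A(\xi)=\sum_k\xi_k\mathsf A_k$ is injective for every non-zero $\xi\in\C^N$, because $\sum_k\xi_kp_k$ is a non-zero polynomial. By the Nullstellensatz there is an $\ell$ such that all monomials $\xi^\kappa$ of degree $\ell$ lie in the ideal generated by the maximal minors of $\mathsf A(\xi)$. Cramer's rule then gives matrices $\mathsf S_\kappa(\xi)$, homogeneous of degree $\ell-1$, with $\mathsf S_\kappa(\xi)\mathsf A(\xi)=\xi^\kappa\,\mathrm{Id}$. Applying $\mathsf S_\kappa(Z)$ to (\ref{kill}), with any ordering of the factors, produces an equation of order $\ell$ with principal symbol $(E\xi)^\kappa\,\mathrm{Id}$.

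Since $\det(E_{jk})=\prod_{j<N}(1-y_j^2)$, these equations express all the derivatives of $\psi$ of order $\ell$ in terms of lower ones. So the vector $Y$ of derivatives of order less than $\ell$ satisfies
\begin{equation}\label{pfaff}
\partial_{q_j}Y=\mathsf M_j(y_1,\ldots,y_{N-1})\,Y,\qquad j=1,\ldots,N,
\end{equation}
with each $\mathsf M_j$ holomorphic on the unit polydisc. Integration along segments extends $\psi$ holomorphically to the convex tube $\{\mathrm{Re}\,q_1<\cdots<\mathrm{Re}\,q_N\}$, where (\ref{kill}) and (\ref{pfaff}) continue to hold by the identity theorem. By (\ref{pfaff}), the space $V$ of such integrals on the tube, with the given bound on the degree, is finite-dimensional. By Gronwall's inequality their coefficients grow at most exponentially in $|q|$ on the convex set where all $|y_j|\leq\frac12$.

\medskip\noindent
\emph{Step 2: the expansion at $y=0$.}
The translations $q_k\mapsto q_k+2\pi\mathrm i$ preserve $V$. They act on a column $\mathbf F$ of basis elements by commuting invertible matrices, which we write as $\exp(2\pi\mathrm i\,\mathsf T_k)$ with commuting $\mathsf T_k$. Then $\exp(-\sum_kq_k\mathsf T_k)\mathbf F$ is periodic, so it is a single-valued function of $b$ and $y$. By the growth bound, it becomes holomorphic at $y=0$ after multiplication by a monomial in $y$. Consequently
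\begin{equation}\label{nils}
F=\sum_\lambda e^{\lambda\cdot q}\sum_{\bn\geq0}y^{\bn}F_{\lambda,\bn}(b,q),
\end{equation}
with finitely many $\lambda\in\C^N$, distinct modulo $\Z^N$, and polynomials $F_{\lambda,\bn}$ of bounded degree.

The functions $q^\kappa e^{\lambda\cdot q}$ are linearly independent over the periodic functions. So each summand of the outer sum in (\ref{nils}) is an integral, and in the equation $DF=0$ we may treat $q$ and $y$ as independent variables.

For a given $\lambda$, let $\bn$ be minimal in the componentwise order subject to $F_{\lambda,\bn}\neq0$, and write $e^{\lambda\cdot q}y^{\bn}=e^{\lambda'\cdot q}$. The coefficient of this exponential in $DF=0$ gives
$$
\sum_jp_j\big(\lambda'_j+\partial_{q_j}\big)F_{\lambda,\bn}=0 .
$$
The terms of highest degree in $q$ show that $\sum_j\lambda_j'p_j=0$, so $\lambda'=0$. Thus only one class of $\lambda$ occurs, and its only minimal exponential is $1$. In other words, $F$ is a polynomial in $b$ and $q$ with coefficients holomorphic at $y=0$.

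\medskip\noindent
\emph{Step 3: no powers of $q$ occur.}
The derivatives $\partial_{q_j}$ at fixed $y$ commute with $D$. If $F$ had positive degree in $q$, repeated differentiation would give an integral $G+\sum_jq_jG_j$, with $G,G_j$ functions of $(b,y)$ and the $G_j$ not all zero. Then
$$
DG_j=0,\qquad DG+\sum_j\dot q_jG_j=0 .
$$
At $y=0$ the second equation becomes $\sum_jp_jg_j=0$, where $g_j$ is the constant term of $G_j$. By Lemma \ref{ring} all the $g_j$ vanish, and by Lemma \ref{formal}(i) so do all the $G_j$. This is a contradiction.

So $F$ is holomorphic at $y=0$, and its constant term lies in $\mathcal R$. Subtracting the corresponding polynomial in the $I_k$, or in $h$ and $J$, leaves an integral with constant term zero. This vanishes by Lemma \ref{formal}(i).
\end{proof}

For $C=0$ and $\beta=1$, the system (\ref{model}) is the geodesic flow of the co-metric $e^{-|q_j-q_k|}$, and its homogeneous polynomial integrals are the Killing tensors. The $I_k$ are algebraically independent, as their constant terms are. So for every $N$ they freely generate the algebra of Killing tensors, even locally. This answers Problem 36 of \cite{bkm} in the affirmative.

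\begin{corollary}\label{ana}
Let $N\geq3$. Let $F$ be a first integral that is real-analytic in the amplitudes and positions on a connected neighbourhood of a point where $q_1<\cdots<q_N$ and all the amplitudes vanish. For the Popowicz peakons, $F$ is functionally dependent on $h,J,C_1,\ldots,C_N$. For the peakons of (\ref{bfam}) with $\rb\neq1,2,3$, it is functionally dependent on $h$ and $J$. In particular, this applies to integrals that are real-analytic on the whole phase space of ordered peakons.
\end{corollary}

\begin{proof}
The vector field (\ref{odes}) raises the degree in the amplitudes by one. So each homogeneous term in the Taylor series of $F$ with respect to the amplitudes is an integral. By Theorem \ref{poly}(ii), each term is a polynomial in $h$ and $J$; in the Popowicz case this holds after restriction to any leaf with $C\neq0$. Hence the exterior product of its differential with those of the listed integrals is zero. Summing the series gives the result.
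\end{proof}

\section{Scattering of positive peakons}

The obstructions above arise at infinite separation or at zero amplitude. Further integrals do exist if no regularity is required there. They come from the asymptotic velocities, as for repulsive particles on a line \cite{hub,gz}. The first part of the following proof adapts an argument of Lundmark and Szmigielski \cite{ls} for Degasperis-Procesi peakons.

\begin{theorem}\label{pos}
Let $N$ be arbitrary. On a Popowicz leaf with all $C_j\geq0$, consider the region where all $b_j>0$ and $q_1<\cdots<q_N$. Solutions in this region exist for all time, and the limits $s_j^+=\lim_{t\to\infty}\log b_j(t)$ are finite. The asymptotic velocities $c_j=\phi_j(s_j^+)$ satisfy $c_1<\cdots<c_N$. The functions $s_1^+,\ldots,s_N^+$ are real-analytic first integrals in involution, with everywhere independent differentials.
\end{theorem}

\begin{proof}
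Here $y$ stands for $(y_1,\ldots,y_{N-1})$. Conservation of $h$ bounds the $b_j$ above, and conservation of $J$ then keeps the $b_j$ and $1-y_k$ away from zero. So the solution is global, and $p_j$ and $\phi_j'(s_j)$ stay between positive constants. From
$$
\frac{\rd}{\rd t}\sum_{j>k}\Phi_j(s_j)=\sum_{i\leq k<j}p_ip_jE_{ij}\geq p_kp_{k+1}y_k
$$
we see that $y_k$ is integrable on $[0,\infty)$. Its derivative is bounded, so $y_k\to0$. Since $L_j=O(y_{j-1})$ and $R_j=O(y_j)$, the limits $s_j^+$ exist and $\dot q_j\to c_j$. The ordering of the peaks gives $c_1\leq\cdots\leq c_N$.

Suppose that $c_i=\cdots=c_l$, with $i<l$, is a maximal run of equal values. Then $L_i$ and $R_l$ are $O(e^{-\delta t})$ for some $\delta>0$. Integrating $\dot p_i\leq\phi_i'L_i$ and $\dot p_l\geq-\phi_l'R_l$ from $t$ to $\infty$ shows that $p_l-p_i$ is bounded above by a constant times $e^{-\delta t}$. Therefore
$$
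\dot q_l-\dot q_i\leq p_l-p_i+L_l+R_l
$$
is bounded above by an integrable function. This contradicts $y_i\to0$, so the $c_j$ are distinct.

By (\ref{ydot}), in a complex neighbourhood of the limit point $(s^+,0)$ we have $\mathrm{Re}(\dot y_k/y_k)\leq-\delta'<0$ and $\dot s=O(|y|)$. Solutions starting in a smaller neighbourhood therefore stay in the first one, and $s(t)$ converges uniformly. The limit is a holomorphic function of the initial data, of the form $s+O(|y|)$. Every orbit in the region enters such a neighbourhood, and $s^+$ is invariant under the flow. So the $s_j^+$ are analytic and independent throughout the region.

Finally, $\{s_j^+,s_k^+\}$ is constant along orbits. It tends to zero as $t\to\infty$, because by (\ref{pb}) all brackets between the variables $s,y$ vanish at $y=0$. Hence it is zero.
\end{proof}

\section{Conclusions}

The integrability of two Popowicz peakons does not extend to three or more, in any of the classes of integrals covered by Theorems \ref{main} and \ref{poly} and their corollaries. The same holds for the scalar b-family with $\rb\neq1,2,3$. The cause is that a pair of peakons with velocities $c_1,c_2$ resonates with a distant third peakon at infinitely many of the velocities $c_2+k(c_1-c_2)$, unless the pair is of Camassa-Holm or Degasperis-Procesi type.

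Positive peakons are nevertheless Liouville integrable in the real-analytic sense, by Theorem \ref{pos}. For $N\geq3$ and $C\neq0$, Theorem \ref{main} shows that a function of the $s_j^+$ can continue meromorphically to a point of equal velocities and infinite separation only if it is dependent on $h$ and $J$.

Two questions are not addressed here. One is whether Theorem \ref{poly} has an analogue for integrals that are rational in the amplitudes, with arbitrary dependence on the positions. The other is the periodic problem, where the peaks cannot separate, so that neither the expansion at $y=0$ nor the asymptotic velocities are available.

\end{document}
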